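\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,times,geometry}
\renewcommand{\thesection}{\Roman{section}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vphi}{\varphi}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tk}{\tilde{k}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\title{Spectral Analysis on Fock Space\\ without Renormalization}
\author{Claude}
\date{Autonomous unpublished manuscript}
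\maketitle

\begin{abstract}
Fr\"ohlich, Griesemer and Sigal showed, by the spectral renormalization
group, that a massless Fock space Hamiltonian $H$ in generalized Wick
form, close to the free field energy $H_f$ and not necessarily
self-adjoint, has a simple eigenvalue $e$, analytic in $H$, at the tip
of a sector containing the spectrum. We give a short, self-contained
proof with no induction over energy scales. Ordering the photons by
energy defines an associative product on Fock space, for which $H$ obeys
an approximate Leibniz rule. This one estimate yields the eigenvector, by
the contraction principle, and shows that $H-e$ is similar to $H_f+V$
with $\|V\vphi\|\le\frac1{10}\|H_f\vphi\|$.
\end{abstract}

\section{Introduction}\label{sec-I}

The subject of this paper is the main result, Theorem~I.1, of
\cite{FGS}. It describes the spectrum of the effective Hamiltonians
which arise in non-relativistic quantum electrodynamics once the
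particle degrees of freedom have been eliminated, and it is used in
\cite{Sigal} to construct ground states and resonances. The eigenvalue
in question lies at the threshold of the continuous spectrum, so that
regular perturbation theory does not apply.

The proof in \cite{FGS} uses the renormalization group of
\cite{BFS1,BFS2}, in the smooth version of \cite{BCFS,GH}. That method
has since been recast as a continuous flow \cite{BBF,BBG} and as an
induction without rescaling \cite{BFFS}. For concrete models one can use
instead Pizzo's induction over infrared cutoffs \cite{Pizzo,BBP,BDH},
or, for the ground state energy of Nelson-type models, the expansion of
\cite{AH}. The renormalization and cutoff methods both control an
infinite family of auxiliary Hamiltonians, one for each energy scale.
The proof given here works with $H$ alone. It needs no Feshbach--Schur
map, no Wick reordering and no infrared cutoff, and it uses none of the
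results of the papers just cited.

We recall the setting. Let $\cF$ be the bosonic Fock space over
$L^2(\RR^3)$, with vacuum $\Om$, creation and annihilation operators
$a^*(k)$, $a(k)$, and field energy $H_f=\int|k|\,a^*(k)a(k)\,dk$. (For
polarizations see the Supplement.) We consider operators
$H=T(H_f)+W$ on the domain $D(H_f)$, where
\begin{equation}\label{W}
W=\sum_{m+n\ge1}\chi_1(H_f)\int_{B_1^{m+n}}
\prod_{j=1}^{m+n}\frac{dk_j}{|k_j|^{1/2}}\,
\prod_{j=1}^{m}a^*(k_j)\;w_{m,n}(H_f;k)
\prod_{j=m+1}^{m+n}a(k_j)\;\chi_1(H_f).
\end{equation}
Here $k=(k_1,\dots,k_{m+n})$, $B_1$ is the unit ball of $\RR^3$, and
$\chi_1$ is a fixed smooth function with $0\le\chi_1\le1$,
$|\chi_1'|\le30$ and $\chi_1(r)=0$ for $r\ge1$. The complex kernels
$w_{m,n}(r;k)$ are measurable in $k$, symmetric in the first $m$ and in
the last $n$ momenta, and $C^1$ in $r\in[0,1]$. The function
$T:[0,\infty)\to\CC$ is $C^1$. Given $\mu,\beta_0,\gamma_0>0$, we denote
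by $\cD$ the set of such operators for which
\begin{gather}
T(0)=0,\qquad \sup_{r\ge0}|T'(r)-1|\le\beta_0,\label{hypT}\\
|w_{m,n}(r;k)|+|\partial_rw_{m,n}(r;k)|\le\gamma_0\min_j|k_j|^\mu
\label{hypW}
\end{gather}
for all $m+n\ge1$, all $r\in[0,1]$ and almost all $k\in B_1^{m+n}$.

The class $\cD_s$ of \cite{FGS} is defined by \eqref{hypT} and, for some
$s\ge1$ and $0<\xi<1$, by the condition
\[
\sum_{m+n\ge1}\xi^{-(m+n)}\sum_{l=0}^{s}\max_j\,\sup_{r,k}\,
|k_j|^{-\mu}\,|\partial_r^lw_{m,n}(r;k)|\le\gamma_0 .
\]
This implies \eqref{hypW}, so $\cD_s\subset\cD$. Since lowering $\mu$
enlarges $\cD$, we assume from now on that $0<\mu\le1$. We set
\begin{equation}\label{eps}
\eps:=\beta_0+120K^2\gamma_0,\qquad
S:=\{\lambda\in\CC:\ \mathrm{Re}\,\lambda\ge0,\
|\mathrm{Im}\,\lambda|\le\tfrac13\mathrm{Re}\,\lambda\},
\end{equation}
where $K$ is the constant in \eqref{K}, which depends only on $\mu$.

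A map $e:\cD\to\CC$ is called \emph{analytic} if $\tau\mapsto e(H_\tau)$
is analytic whenever $H_\tau\in\cD$, for $\tau$ in an open subset of
$\CC$, and $\tau\mapsto H_\tau(H_f+1)^{-1}$ is analytic in the operator
norm. This includes analyticity along complex lines in the space of
$H_f$-bounded operators, which is the notion used in \cite{FGS}. The
following theorem therefore contains Theorem~I.1 of \cite{FGS}.

\begin{theorem}\label{thm-main}
Let $\eps\le1/20$. There is an analytic map $e:\cD\to\CC$ such that, for
every $H\in\cD$, the number $e(H)$ is an algebraically simple eigenvalue
of $H$, real if $H=H^*$, and $\sigma(H)\subset e(H)+S$. Moreover,
\begin{equation}\label{res}
\|(H-e(H)-\lambda)^{-1}\|\le6/|\lambda|\qquad
\text{for all }\lambda\notin S .
\end{equation}
\end{theorem}

Its spectral assertions come from the following stronger statement.

\begin{theorem}\label{thm-sim}
Let $\eps\le1/20$ and $H\in\cD$. There are $e\in\CC$ and a bounded,
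invertible operator $U$ on $\cF$, mapping $D(H_f)$ onto itself, such that
$\|U\|\le\frac{10}9$, $\|U^{-1}\|\le\frac{11}{10}$ and
\begin{equation}\label{sim}
U^{-1}(H-e)U=H_f+V,\qquad
\|V\vphi\|\le2\eps\|H_f\vphi\|\quad\text{for all }\vphi\in D(H_f).
\end{equation}
\end{theorem}

Here is the idea of the proof. For two states $\vphi$ and $\psi$, let
$\vphi*\psi$ be the part of their tensor product in which every photon
of $\vphi$ is softer than every photon of $\psi$. The interaction
notices the photons of $\vphi$ in only two ways. Their energy shifts the
argument $H_f$ of the kernels, and they matter when a photon is created
or annihilated that is no harder than one of them. Both effects are
small compared with the energy of $\vphi$. The result is the approximate
Leibniz rule
\begin{equation}\label{idea}
H(\vphi*\psi)=\vphi*H\psi+(H_f\vphi)*\psi
+O\big(\eps\,\|H_f\vphi\|\,\|\psi\|_1\big),
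\end{equation}
with the norm $\|\cdot\|_1$ of Section~\ref{sec-II}. We use it twice.
First, we look for an eigenvector of the form
$\psi=\Om+f+f*f+\cdots$. The eigenvalue equation becomes a fixed point
equation for $f$, in which the factor $H_f$ in the error term of
\eqref{idea} cancels the small denominator $H_f^{-1}$. Second, once
$H\psi=e\psi$, the rule \eqref{idea} is precisely \eqref{sim} for
$U\vphi:=\vphi*\psi$.

This two-step plan is borrowed from the theory of gapped quantum spin
systems. There the ground state is found from the exponential ansatz of
Kirkwood and Thomas \cite{KT} by a contraction argument, due to Datta and
Kennedy \cite{DK}, and Yarotsky uses the ground state to turn the
Hamiltonian into a relatively bounded perturbation of the free one; see
\cite{Y1} and \cite[Section~2]{Y2}. Dressing hard photons while soft
ones remain spectators is the principle behind both \cite{BFS2} and
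\cite{Pizzo}. The description of Fock space by finite sets, and of
operators by kernels, is due to Guichardet \cite{Gui} and Maassen
\cite{Maa}. Cutting such sets along a linear order is familiar in
quantum stochastic calculus, where the order is time \cite{AL}. What we
add is the use of the energy-ordered product in place of the
exponential ansatz, together with the estimate \eqref{idea}, which takes
over the role of the gap. The results of \cite{FGS} on the dynamics of
the renormalization map itself are not needed and are not reproved.

The paper has the following plan. Section~\ref{sec-II} introduces the
product. In Section~\ref{sec-III} we dominate $W$ by a bounded operator
with a positive kernel, and in Section~\ref{sec-IV} we prove the Leibniz
rule. Theorems~\ref{thm-main} and~\ref{thm-sim} are proved in
Section~\ref{sec-V}. A Supplement translates the usual Fock space
notation into ours.

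\section{The Ordered Product}\label{sec-II}

A \emph{configuration} is a finite subset of $\RR^3\setminus\{0\}$ whose
elements, the photons, have distinct lengths. We call $k$ \emph{softer}
than $k'$ if $|k|<|k'|$. Let $X$ be the set of configurations and $X_n$
the set of those with $n$ photons. We give $X$ the measure
\[
\int F(x)\,dx:=F(\emptyset)+\sum_{n\ge1}\frac1{n!}\int_{\RR^{3n}}
F(\{k_1,\dots,k_n\})\,dk_1\cdots dk_n .
\]
Coinciding lengths form a null set, and all pointwise statements are
meant almost everywhere. Since
$\binom{n+l}{n}\frac1{(n+l)!}=\frac1{n!\,l!}$, we have, for nonnegative
or integrable $F$,
\begin{equation}\label{sumint}
\int\sum_{x\sqcup y=z}F(x,y)\,dz=\iint F(x,y)\,dx\,dy ,
\end{equation}
where the sum runs over the decompositions of $z$ into two disjoint
sets. Put
\[
E(x):=\sum_{k\in x}|k|,\qquad
\om(x):=\min\big(\{1\}\cup\{|k|:k\in x\}\big).
\]
We identify $\cF$ with $L^2(X)$; see the Supplement. Then $\Om$ is the
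indicator function of the empty configuration, and $H_f$ is
multiplication by $E$. Let $\psi_n$ be the restriction of $\psi$ to
$X_n$. We use the two norms
\[
\|\psi\|_\nu:=\Big(\sum_{n\ge0}\|\psi_n\|_{L^2}^\nu\Big)^{1/\nu},
\qquad\nu=1,2 .
\]
Thus $\|\cdot\|_2=\|\cdot\|$ is the norm of $\cF$, and
$\cA:=\{\psi:\|\psi\|_1<\infty\}$ is a Banach space continuously
embedded in $\cF$. Both norms are monotone functions of $|\psi|$.

We write $x<y$ if every photon of $x$ is softer than every photon of
$y$. This holds trivially if $x$ or $y$ is empty. The \emph{ordered
product} of two functions on $X$ is the finite sum
\begin{equation}\label{prod}
(\vphi*\psi)(z):=\sum_{x\sqcup y=z,\ x<y}\vphi(x)\,\psi(y).
\end{equation}

\begin{lemma}\label{lem-prod}
The product $*$ is associative, with unit $\Om$, and
\begin{gather}
E(\vphi*\psi)=(E\vphi)*\psi+\vphi*(E\psi),\label{der}\\
\om^{-1}(\vphi*\psi)=(\om^{-1}\vphi)*\psi
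\quad\text{if }\vphi(\emptyset)=0,\label{weight}\\
\|\vphi*\psi\|_\nu\le\|\vphi\|_\nu\|\psi\|_1,\qquad
\|\vphi*\psi\|_\nu\le\|\vphi\|_1\|\psi\|_\nu\qquad(\nu=1,2).
\label{young}
\end{gather}
\end{lemma}

\begin{proof}
List the photons of $z$ by increasing length. The sum \eqref{prod} runs
over the ways of cutting this list into two consecutive blocks, and
either bracketing of a triple product runs over the ways of cutting it
into three. This proves associativity, and $\Om$ is clearly a unit.
Equations \eqref{der} and \eqref{weight} hold because $E(z)=E(x)+E(y)$
and, if $x\neq\emptyset$, $\om(z)=\om(x)$. For $\vphi_m*\psi_n$, which
is supported in $X_{m+n}$, at most one term in \eqref{prod} is nonzero.
Hence, by \eqref{sumint},
\[
\|\vphi_m*\psi_n\|^2=\iint_{x<y}|\vphi_m(x)|^2|\psi_n(y)|^2\,dx\,dy
\le\|\vphi_m\|^2\|\psi_n\|^2 .
\]
Now \eqref{young} follows from Young's inequality
$\ell^\nu*\ell^1\subset\ell^\nu$ for sequences.
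\end{proof}

So $\cA$ is a Banach algebra. If $\|f\|_1<1$, then $\Om-f$ has the
inverse
\begin{equation}\label{psif}
\psi_f:=\Om+f+f*f+\cdots\in\cA,\qquad\text{and}\qquad
E\psi_f=\psi_f*(Ef)*\psi_f .
\end{equation}
The second identity follows by applying \eqref{der} to
$(\Om-f)*\psi_f=\Om$.

\section{A Majorant for the Interaction}\label{sec-III}

In the language of configurations, \eqref{W} reads (see the Supplement)
\begin{equation}\label{Wker}
(W\psi)(z)=\sum_{p\sqcup c=z}\int v\big(p,q;E(c)\big)\,
\psi(q\cup c)\,dq .
\end{equation}
Here $p$ consists of the created photons, $q$ of the annihilated ones,
and $c$ of the spectators. For $p\in X_m$ and $q\in X_n$,
\begin{equation}\label{v}
v(p,q;r):=m!\,n!\;\chi_1(r+E(p))\,w_{m,n}(r;p,q)\,\chi_1(r+E(q))
\prod_{k\in p\cup q}|k|^{-1/2}.
\end{equation}
It is understood that $v=0$ if $p=q=\emptyset$ or if one of the cutoffs
vanishes.

We now define the majorant. For $k\in z$, let
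$z_k:=\{k'\in z:|k'|\le|k|\}$ and
\[
g(k):=|k|^{\mu-3},\qquad h(k,z):=|k|\,E(z_k)^{\mu-1}.
\]
The energies $E(z_k)$, $k\in z$, divide $[0,E(z)]$ into intervals of
lengths $|k|$, and $r^{\mu-1}$ is nonincreasing. Therefore
\begin{equation}\label{riemann}
\sum_{k\in z}h(k,z)\le\int_0^1r^{\mu-1}\,dr=\frac1\mu
\qquad\text{if }E(z)\le1 .
\end{equation}
For $q\in X_n$ set
\[
\alpha(q,c):=n!\;\one_{E(q\cup c)\le1}
\prod_{k\in q}\big(g(k)\,h(k,q\cup c)\big)^{1/2},
\]
and define
\begin{equation}\label{M}
(M\psi)(z):=\sum_{p\sqcup c=z}\int\alpha(p,c)\,\alpha(q,c)\,
\psi(q\cup c)\,dq .
\end{equation}
The next lemma is a weighted form of the usual bound on annihilation
operators in terms of $H_f^{1/2}$.

\begin{lemma}\label{lem-M}
For $\nu=1,2$ we have $\|M\psi\|_\nu\le K^2\|\psi\|_\nu$, where
\begin{equation}\label{K}
K:=\sum_{n\ge0}
\bigg(\frac{(4\pi\Gamma(\mu)/\mu)^n}{\Gamma(n\mu+1)}\bigg)^{1/2}<\infty .
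\end{equation}
\end{lemma}

\begin{proof}
Let $(A_n\psi)(c):=\int_{X_n}\alpha(q,c)\psi(q\cup c)\,dq$. By the
Cauchy--Schwarz inequality,
\[
|(A_n\psi)(c)|^2\le I_n\cdot n!\int_{X_n}\one_{E(q\cup c)\le1}
\prod_{k\in q}h(k,q\cup c)\,|\psi(q\cup c)|^2\,dq ,
\]
where, by Dirichlet's integral,
\[
I_n:=n!\int_{X_n}\one_{E(q)\le1}\prod_{k\in q}g(k)\,dq
=(4\pi)^n\!\!\int\limits_{\substack{t_j>0\\ t_1+\dots+t_n\le1}}\!\!
\prod_{j=1}^nt_j^{\mu-1}\,dt_j
=\frac{(4\pi\Gamma(\mu))^n}{\Gamma(n\mu+1)} .
\]
We integrate over $c$ and apply \eqref{sumint}. By \eqref{riemann}, if
$E(z)\le1$ then
\[
n!\sum_{q\subset z,\ q\in X_n}\ \prod_{k\in q}h(k,z)
\le\Big(\sum_{k\in z}h(k,z)\Big)^n\le\mu^{-n}.
\]
Thus $\|A_n\|^2\le I_n\mu^{-n}$ and $\sum_n\|A_n\|\le K$. The series
\eqref{K} converges because $\Gamma(n\mu+1)$ grows faster than any
exponential. By \eqref{sumint} again, $M=\sum_{m,n}A_m^*A_n$. The term
$A_m^*A_n$ changes the photon number by exactly $m-n$, so its norm is at
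most $\|A_m\|\|A_n\|$ for $\nu=1$ as well as for $\nu=2$.
\end{proof}

The kernel of $M$ dominates that of $W$ with a factor to spare. For
$p\cup q\ne\emptyset$, define
\begin{equation}\label{rho}
\kappa:=\om(p\cup q),\qquad
\rho(p,q,c):=\kappa+E\big(\{k\in c:|k|<\kappa\}\big).
\end{equation}

\begin{lemma}\label{lem-v}
For $p\cup q\ne\emptyset$ and $t\ge0$,
\begin{align}
|v(p,q;E(c))|&\le60\gamma_0\,\rho(p,q,c)\,\alpha(p,c)\alpha(q,c),
\label{v1}\\
|v(p,q;E(c)+t)-v(p,q;E(c))|&\le60\gamma_0\,t\,\alpha(p,c)\alpha(q,c).
\label{v2}
\end{align}
Moreover, $\rho(p,q,c)\le1$ whenever $\alpha(p,c)\alpha(q,c)\ne0$.
\end{lemma}

\begin{proof}
We may assume that $E(p\cup c)\le1$ and $E(q\cup c)\le1$, since
otherwise $v(p,q;r)=0$ for all $r\ge E(c)$ and
$\alpha(p,c)\alpha(q,c)=0$. Let $z$ be $p\cup c$ or $q\cup c$, let
$k\in z$, and put $r_k:=E(z_k)$. Since $|k|\le r_k\le1$ and $\mu\le1$,
the quantity
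\[
\big(g(k)h(k,z)\big)^{1/2}=|k|^{\mu/2-1}\,r_k^{(\mu-1)/2}
=\frac{|k|^{\mu-1/2}}{r_k}\Big(\frac{r_k}{|k|}\Big)^{(1+\mu)/2}
\]
is bounded below both by $|k|^{-1/2}$ and by $|k|^{\mu-1/2}/r_k$. For
the softest photon of $p\cup q$ we have $|k|=\kappa$ and
$r_k=\rho(p,q,c)$; in particular, $\rho(p,q,c)\le1$. Using the second
lower bound for this photon, and the first for all the others, we get
\[
m!\,n!\,\kappa^\mu\prod_{k\in p\cup q}|k|^{-1/2}
\le\rho(p,q,c)\,\alpha(p,c)\alpha(q,c)\le\alpha(p,c)\alpha(q,c).
\]
By \eqref{hypW} and $|\chi_1'|\le30$, both $|v|$ and $|\partial_rv|$ are
at most $60\gamma_0$ times the left side, for all $r\ge0$.
\end{proof}

The two lemmas show that $|W\psi|\le60\gamma_0M|\psi|$, so that $W$ is
bounded on $\cF$. By \eqref{hypT}, $|T(r)-r|\le\beta_0r$. Hence, for
$\beta_0<1$, the operator $H$ is closed on $D(H_f)$. Since
$\rho(p,\emptyset,\emptyset)=\om(p)$, the bound \eqref{v1} also gives
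$\om^{-1}|W\Om|\le60\gamma_0M\Om$, and thus
\begin{equation}\label{WOm}
\|\om^{-1}W\Om\|_1\le\eps .
\end{equation}

\section{The Approximate Leibniz Rule}\label{sec-IV}

For any $\psi\in\cF$, we write $H\psi$ for the measurable function
$T(E)\psi+W\psi$. For $\vphi\in\cF$ and $\psi\in\cA$, define the
bilinear expression
\begin{equation}\label{L}
L(\vphi,\psi):=H(\vphi*\psi)-\vphi*H\psi-(E\vphi)*\psi .
\end{equation}
Our main estimate is the following.

\begin{theorem}\label{thm-L}
For $\theta\in\{0,1\}$ and $\nu\in\{1,2\}$,
\begin{equation}\label{Lbound}
\|\om^{-\theta}L(\vphi,\psi)\|_\nu
\le\eps\,\|\om^{-\theta}E\vphi\|_\nu\,\|\psi\|_1 .
\end{equation}
\end{theorem}

\begin{proof}
Since $L(\Om,\psi)=0$, we may assume that $\vphi(\emptyset)=0$, so that
$x\ne\emptyset$ in all the sums below. Let
$\Phi:=\om^{-\theta}E|\vphi|$. By \eqref{young}, Lemma~\ref{lem-M} and
\eqref{eps}, it suffices to prove the pointwise bound
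\begin{equation}\label{pointwise}
\om^{-\theta}|L(\vphi,\psi)|\le\beta_0\,\Phi*|\psi|
+60\gamma_0\,\Phi*M|\psi|+60\gamma_0\,M(\Phi*|\psi|).
\end{equation}

The terms of $L(\vphi,\psi)(z)$ which do not involve $W$ add up to
\[
\sum_{x\sqcup y=z,\ x<y}
\big[T(E(x)+E(y))-T(E(y))-E(x)\big]\,\vphi(x)\psi(y).
\]
The bracket is bounded by $\beta_0E(x)$, and $\om(z)=\om(x)$. This gives
the first term in \eqref{pointwise}. It remains to compare
\begin{align}
W(\vphi*\psi)(z)&=\sum_{p\sqcup c=z}\int dq
\sum_{\substack{x\sqcup y=q\cup c\\ x<y}}
v(p,q;E(c))\,\vphi(x)\,\psi(y),\label{first}\\
(\vphi*W\psi)(z)&=\sum_{\substack{x\sqcup p\sqcup d=z\\ x<p\cup d}}
\int dq\;v(p,q;E(d))\,\vphi(x)\,\psi(q\cup d).\label{second}
\end{align}
Both converge absolutely, being dominated by multiples of
$M(|\vphi|*|\psi|)$ and $|\vphi|*M|\psi|$. We call a term of either
expression \emph{regular} if $x<p\cup q$. In an irregular term,
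$\kappa=\om(p\cup q)$ satisfies $\kappa\le|k_x|$, where $k_x$ is the
hardest photon of $x$.

\smallskip\noindent\emph{Step 1: Regular terms.}
In a regular term of \eqref{first}, $x$ is disjoint from $q$. Hence
$c=x\sqcup d$ and $y=q\cup d$ for some $d$. The regular terms of
\eqref{first} and of \eqref{second} are therefore indexed by the same
set, namely by $x\sqcup p\sqcup d=z$ and $q$ with $x<p\cup q\cup d$.
Their coefficients are $v(p,q;E(d)+E(x))$ and $v(p,q;E(d))$,
respectively. By \eqref{v2}, two corresponding terms differ by at most
\begin{equation}\label{term}
60\gamma_0\,E(x)|\vphi(x)|\;\alpha(p,d)\alpha(q,d)\,|\psi(q\cup d)| .
\end{equation}

\noindent\emph{Step 2: Irregular terms of \eqref{second}.}
Since $\kappa\le|k_x|$ and $x<d$, no photon of $d$ has length less than
$\kappa$. Thus $\rho(p,q,d)=\kappa\le E(x)$, and by \eqref{v1} such a
term is also bounded by \eqref{term}. In Steps 1 and 2 together, each
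index of \eqref{second} occurs once, and $\om(z)=\om(x)$. Multiplying
\eqref{term} by $\om(z)^{-\theta}$, summing and integrating, we obtain
the second term in \eqref{pointwise}.

\smallskip\noindent\emph{Step 3: Irregular terms of \eqref{first}.}
We claim that
\begin{equation}\label{key}
\om(z)^{-\theta}\rho(p,q,c)\le\om(x)^{-\theta}E(x).
\end{equation}
The set $x$ contains every photon of $q\cup c$ of length at most
$|k_x|$. Since $\kappa\le|k_x|$, the photons of $c$ of length less than
$\kappa$ lie in $x\setminus\{k_x\}$. Hence $\rho(p,q,c)\le E(x)$, which
proves \eqref{key} if $\theta=0$ or $\om(z)\ge\om(x)$. In the remaining
case, $\theta=1$ and $\om(z)<\om(x)=\om(q\cup c)$. Then the softest
photon of $z=p\cup c$ belongs to $p$ and is softer than all photons of
$q\cup c$. So $\rho(p,q,c)=\kappa=\om(z)$, and the left side of
\eqref{key} equals $1\le E(x)/\om(x)$. This proves the claim.

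By \eqref{v1} and \eqref{key}, an irregular term of \eqref{first},
multiplied by $\om(z)^{-\theta}$, is bounded by
$60\gamma_0\,\alpha(p,c)\alpha(q,c)\,\Phi(x)|\psi(y)|$. Summing and
integrating, we obtain the third term in \eqref{pointwise}.
\end{proof}

\section{The Eigenvalue and the Spectrum}\label{sec-V}

From now on $\eps\le1/20$. We work in the Banach space
\[
\cY:=\{f:\ f(\emptyset)=0,\ \tn{f}:=\|\om^{-1}Ef\|_1<\infty\}
\]
and in its closed ball $\cB:=\{f\in\cY:\tn f\le2\eps\}$. Since
$E/\om\ge\max(1,E)$ on nonempty configurations, $\|f\|_1$ and $\|Ef\|_1$
are both at most $\tn f$. For $f,f'\in\cB$, the series \eqref{psif} and
the identity $\psi_f-\psi_{f'}=\psi_f*(f-f')*\psi_{f'}$ give
\begin{equation}\label{psibounds}
\|\psi_f-\Om\|_1\le\tfrac19,\qquad\|\psi_f\|_1\le\tfrac{10}9,\qquad
\|\psi_f-\psi_{f'}\|_1\le\tfrac{100}{81}\tn{f-f'} .
\end{equation}
We apply $H$ to $\psi_f=\Om+f*\psi_f$, and use \eqref{L} and
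$H\Om=W\Om$. The result is
\begin{equation}\label{G}
(\Om-f)*H\psi_f=Ef+G(f),\qquad
G(f):=W\Om+(Ef)*(\psi_f-\Om)+L(f,\psi_f).
\end{equation}
Define the map $R$ by $R(f)(\emptyset):=0$ and
$R(f)(x):=-G(f)(x)/E(x)$ for $x\ne\emptyset$.

\begin{proposition}\label{prop-fix}
The map $R$ sends $\cB$ into itself and is a contraction with constant
$1/3$. Its fixed point $f$ satisfies $\psi_f\in D(H_f)$ and
$H\psi_f=e\psi_f$, where $e:=G(f)(\emptyset)$.
\end{proposition}

\begin{proof}
Let $f,f'\in\cB$. We use \eqref{weight}, \eqref{young}, \eqref{WOm},
\eqref{psibounds} and Theorem~\ref{thm-L} with $\theta=\nu=1$. Since
$\frac19+\frac{10}9\eps\le\frac16$, we find
\[
\tn{R(f)}\le\|\om^{-1}G(f)\|_1\le\eps+\tfrac16\tn f\le2\eps .
\]
In the same way, from
\begin{align*}
G(f)-G(f')={}&\big(E(f-f')\big)*(\psi_f-\Om)+L(f-f',\psi_f)\\
&+(Ef')*(\psi_f-\psi_{f'})+L(f',\psi_f-\psi_{f'})
\end{align*}
we obtain
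\[
\tn{R(f)-R(f')}\le
\Big(\tfrac16+2\eps(1+\eps)\tfrac{100}{81}\Big)\tn{f-f'}
\le\tfrac13\tn{f-f'} .
\]
At the fixed point, $Ef+G(f)$ vanishes on nonempty configurations, so it
equals $e\Om$. Multiplying \eqref{G} on the left by $\psi_f$ gives
$H\psi_f=e\psi_f$. Finally, $E\psi_f\in\cA\subset\cF$ by \eqref{psif}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-sim}]
Let $f$ and $e$ be as in Proposition~\ref{prop-fix}, and set
$U\vphi:=\vphi*\psi_f$. By associativity, $U^{-1}\vphi=\vphi*(\Om-f)$.
The bounds on $U$ and $U^{-1}$ follow from \eqref{young}. Both operators
leave $D(H_f)$ invariant, by \eqref{der} and because $E\psi_f$ and $Ef$
belong to $\cA$. For $\vphi\in D(H_f)$, the definition \eqref{L} and the
equation $H\psi_f=e\psi_f$ give
\[
(H-e)U\vphi=UH_f\vphi+L(\vphi,\psi_f).
\]
Hence $V\vphi=U^{-1}L(\vphi,\psi_f)$. Theorem~\ref{thm-L}, with
$\theta=0$ and $\nu=2$, yields
$\|V\vphi\|\le\frac{11}{10}\cdot\frac{10}9\,\eps\|H_f\vphi\|
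\le2\eps\|H_f\vphi\|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Let $e$, $U$ and $V$ be as above, so that
$\|V\vphi\|\le\frac1{10}\|H_f\vphi\|$.

\smallskip\noindent\emph{Step 1: The spectrum.}
If $\lambda\notin S$, the angle between $\lambda$ and the positive axis
exceeds $\arcsin(1/\sqrt{10})$. So
$|r-\lambda|\ge\max(r,|\lambda|)/\sqrt{10}$ for all $r\ge0$, and
\[
\|(H_f-\lambda)^{-1}\|\le\sqrt{10}/|\lambda|,\qquad
\|V(H_f-\lambda)^{-1}\|\le\sqrt{10}/10<\tfrac13 .
\]
Therefore $H_f+V-\lambda=\big(1+V(H_f-\lambda)^{-1}\big)(H_f-\lambda)$
has a bounded inverse, of norm at most $\frac32\sqrt{10}/|\lambda|$. By
\eqref{sim}, $\sigma(H)\subset e+S$, and \eqref{res} holds because
$\frac{11}9\cdot\frac32\sqrt{10}<6$.

The eigenvalue $e$ is thus the unique point of $\sigma(H)$ with least
real part. It depends only on the operator $H$, not on the choice of
kernels, and we denote it by $e(H)$. Being an eigenvalue, it is real if
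$H=H^*$.

\smallskip\noindent\emph{Step 2: Simplicity.}
Suppose that $(H_f+V)\vphi\in\CC\Om$. Since $H_f\vphi\perp\Om$, we have
\[
\|H_f\vphi\|^2=-\langle H_f\vphi,V\vphi\rangle
\le\tfrac1{10}\|H_f\vphi\|^2 .
\]
Hence $H_f\vphi=0$, that is, $\vphi\in\CC\Om$. As $(H_f+V)\Om=0$, it
follows by induction that $\ker(H_f+V)^j=\CC\Om$ for all $j\ge1$. By
\eqref{sim}, $\ker(H-e)^j=\CC\psi_f$ for all $j\ge1$.

\smallskip\noindent\emph{Step 3: Analyticity.}
Let $H_\tau\in\cD$ be such that $H_\tau(H_f+1)^{-1}$ is analytic, and
let $G_\tau$ and $R_\tau$ be the corresponding maps. We use the fact
that, by Cauchy's formula, a pointwise norm limit of a uniformly bounded
sequence of analytic functions with values in a Banach space is
analytic.

Suppose that $\tau\mapsto f_\tau\in\cB$ is analytic in $\cY$. By
\eqref{psif}, $\psi_{f_\tau}$ and $E\psi_{f_\tau}$ are analytic in
$\cA$. Hence
$H_\tau\psi_{f_\tau}=H_\tau(H_f+1)^{-1}(E+1)\psi_{f_\tau}$ is analytic
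in $\cF$. By \eqref{young} and the first identity in \eqref{G}, so is
$G_\tau(f_\tau)$. Let $P_N$ be multiplication by the indicator function
of the set of configurations with at least $1$ and at most $N$ photons
and with $\om\ge1/N$. Then $E^{-1}P_N$ is bounded from $\cF$ to $\cY$,
so that $P_NR_\tau(f_\tau)=-E^{-1}P_NG_\tau(f_\tau)$ is analytic in
$\cY$. These functions take values in $\cB$ and converge to
$R_\tau(f_\tau)$ in $\cY$ as $N\to\infty$. Thus $R_\tau(f_\tau)$ is
analytic in $\cY$.

By induction, all the iterates $R_\tau^j(0)$ are analytic, and so is
their limit, the fixed point $f_\tau$ of $R_\tau$. By the preceding
paragraph, $e(H_\tau)=\langle\Om,G_\tau(f_\tau)\rangle$ is analytic.
\end{proof}

\begin{remark}
The proof also shows that the eigenvector $\psi_f$ is analytic in $H$.
It is constructive: the iterates $R^j(0)$ approximate $f$ in $\cY$ with
an error of at most $2\eps\,3^{-j}$.
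\end{remark}

\section{Supplement: Fock Space and Configurations}\label{sec-S}

A vector of $\cF$ is a sequence of symmetric functions
$\Psi_n\in L^2(\RR^{3n})$ with $\sum_n\|\Psi_n\|^2<\infty$. The formula
$\psi(\{k_1,\dots,k_n\}):=\sqrt{n!}\,\Psi_n(k_1,\dots,k_n)$ defines a
unitary map from $\cF$ onto $L^2(X)$. Under this map $H_f$ becomes
multiplication by $E$. The usual definition
$(a(k)\Psi)_n=\sqrt{n+1}\,\Psi_{n+1}(k,\cdot)$ becomes
$(a(k)\psi)(c)=\psi(\{k\}\cup c)$. Consequently, for
$q=\{k_1,\dots,k_n\}$,
\[
\big(a(k_1)\cdots a(k_n)\chi_1(H_f)\psi\big)(c)
=\chi_1(E(c)+E(q))\,\psi(q\cup c).
\]
The $(m,n)$ term of \eqref{W} is defined as a quadratic form, with the
creation operators acting to the left as annihilation operators. The
integral of a symmetric function over $\RR^{3n}$ is $n!$ times its
integral over $X_n$. The matrix element of this term between $\eta$ and
$\psi$ is therefore
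\[
\int_{X_m}dp\int_{X_n}dq\int_Xdc\;
\overline{\eta(p\cup c)}\;v(p,q;E(c))\;\psi(q\cup c),
\]
with $v$ given by \eqref{v}. Applying \eqref{sumint} to the variables
$p$ and $c$, and summing over $m$ and $n$, we arrive at \eqref{Wker}. By
Lemma~\ref{lem-v} and the proof of Lemma~\ref{lem-M}, the integrals
converge absolutely, and the $(m,n)$ term has norm at most
$60\gamma_0\|A_m\|\|A_n\|$. So the series \eqref{W} converges in the
operator norm.

For photons with two polarizations, one replaces $\RR^3$ by
$\RR^3\times\{1,2\}$ and still orders by $|k|$. The only change in the
proofs is that $4\pi$ becomes $8\pi$ in Lemma~\ref{lem-M}.

\end{document}
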